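\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}_g(Q)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bpsi}{\overline{\psi}}

\begin{document}

\title[The maximum of odd order character sums]{Asymptotics for the distribution of the maximum of odd order character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi(V)$ be the proportion of primitive cubic characters, of conductor $q\le Q$ coprime to $3$, which have a partial sum of modulus exceeding $V\sqrt q$. We prove an explicit formula for $\log\log(1/\Phi(V))$ with a power saving error term, in an asymptotically optimal range of $V$. Besides Euler products, it contains a new factor: the maximum modulus of an integrated Dickman function of complex order. We also obtain an asymptotic formula for $\log\Phi(V)$ itself, in terms of the maximum of the smooth part of P\'olya's expansion, and we locate the point where a typical large sum attains its maximum. These results are unconditional, extend to a natural family of any fixed odd order, and sharpen theorems of Lamzouri--Nath and Dong--Wang.
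\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounds on odd order character sums}
For a primitive Dirichlet character $\chi \pmod q$, put
\[M(\chi):=\frac1{\sqrt q}\max_{t\le q}\Big|\sum_{n\le t}\chi(n)\Big|.\]
We write $\log_k$ for the $k$-fold iterated logarithm. The P\'olya--Vinogradov inequality gives $M(\chi)\ll\log q$, which Montgomery and Vaughan \cite{MV77} improved to $M(\chi)\ll\log_2q$ under the Generalized Riemann Hypothesis (GRH). Granville and Soundararajan \cite{GS07} discovered that both bounds can be lowered when $\chi$ has a fixed odd order $g\geq3$. We fix such a $g$ and set
\[\beta:=\frac g\pi\sin\frac\pi g\ \ge\ \frac{3\sqrt3}{2\pi}=0.8269\ldots.\]
After work of Goldmakher \cite{Go} and of Lamzouri and Mangerel \cite{LM}, Mangerel \cite{Ma} showed under GRH that the maximal order of $M(\chi)$ for these characters is $(\log_2q)^\beta(\log_3q)^{-1/4}(\log_5q)^{1-\beta}$.

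\subsection{The distribution of $M(\chi)$ in families}
The frequency of large values of $M(\chi)$ was studied by Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK} for characters modulo a prime, and by Lamzouri \cite{La} for quadratic characters. In both cases Dong, Wang, Zhang and Zhao \cite{DWZZ} have found an asymptotic formula for the logarithm of this frequency.

Less is known for odd orders. Let $\F$ be the set of characters $\chi=\prod_{p\mid q}\chi_p$, where $1<q\le Q$ is squarefree and each $\chi_p \pmod p$ has order exactly $g$. When $g$ is prime, these are all the primitive characters of order $g$ with $q\le Q$ and $(q,g)=1$. Put
\[\Phi_Q(V):=\frac{\#\{\chi\in\F: M(\chi)>V\}}{\#\F}.\]
For $g=3$, Lamzouri and Nath \cite[Theorem 1.1]{LN} proved that
\begin{equation}\label{LN}
\Phi_Q(V)=\exp\Big(-\exp\Big(V^{1/\beta}(\log V)^{1/(4\beta)+o(1)}\Big)\Big)
\end{equation}
for $C_0\le V\le(\log_2Q)^\beta(\log_3Q)^{-1/4-\ep}$. Very recently, Dong and Wang \cite[Theorem 3]{DW} treated all primitive characters of any odd order $g$ with $Q<q\le 2Q$. They determined the upper quantiles of $M(\chi)$ up to a factor $1+o(1)$, as a maximum of Euler products. This amounts to finding the inner exponent in \eqref{LN} up to a factor $1+o(1)$.

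Our first theorem gives this exponent with a power saving. At this precision the Euler products no longer give the right answer. Let $\mu_g$ be the group of $g$-th roots of unity. To an odd primitive character $\psi\pmod m$ we attach
\[K=K_\psi:=\operatorname{lcm}(g,\operatorname{ord}\psi),\qquad \kappa:=\frac{\pi\beta}K\Big(\cot\frac\pi K+i\Big),\qquad\beta_\psi:=\re\kappa .\]
As in \cite{DW}, we use the local factors
\[U_2(\psi):=\max_{\zeta\in\mu_g}\frac{\max(1,|\zeta-\psi(2)|)}{|1-\zeta\bpsi(2)/2|},\qquad U_p(\psi):=\max_{\zeta\in\mu_g}\frac1{|1-\zeta\bpsi(p)/p|}\quad(p>2).\]
Taking the primes in increasing order, we put
\[\varpi_m:=\frac{\sqrt m}{\pi\varphi(m)},\qquad \A(\psi):=\varpi_m\prod_pU_p(\psi)\Big(1-\frac1p\Big)^{\beta_\psi}.\]
The new factor is $D_K:=\sup_{u\ge0}|j_\kappa(u)|$, where
\[j_\kappa(u):=1-\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\kappa I(s)-us}\frac{ds}s,\qquad I(s):=\int_0^1\frac{e^{sv}-1}v\,dv .\]
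Thus $j_\kappa(u)=e^{-\gamma\kappa}\int_0^u\rho_\kappa$, where $\rho_\kappa$ is the $\kappa$-th convolution power of Dickman's function and $\gamma$ is Euler's constant. Finally, let
\[W(V):=e^{-\gamma}\min_{\psi\text{ odd, primitive}}\Big(\frac V{D_{K}\,\A(\psi)}\Big)^{1/\beta_\psi}.\]

\begin{thm}\label{Main}
There is a constant $V_0$ such that, uniformly for $V\ge V_0$ with $W(V)\le\log_2Q-(\log_2Q)^{0.93}$, we have
\[\Phi_Q(V)=\exp\Big(-\exp\Big(W(V)\big(1+O(V^{-1/11})\big)\Big)\Big).\]
\end{thm}

\begin{rem}
Lemma \ref{Euler} gives $W(V)=V^{1/\beta}(\log V)^{1/(4\beta)+o(1)}$, so we recover \eqref{LN}. The range of $V$ is optimal up to a factor $1+o(1)$, since $\Phi_Q(V)$ is either $0$ or $\gg1/Q$. We shall also see that $K=(\log V)^{1/2+o(1)}$ at the minimum, and that
\begin{equation}\label{DK}
D_K=1+K^{-(1/2+o(1))K}\qquad(K\to\infty).
\end{equation}
Omitting $D_K$ therefore multiplies $W(V)$ by $1+\exp(-(\log V)^{1/2+o(1)})$. Hence the formula involving Euler products alone admits no power saving.
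\end{rem}

Our second theorem removes one logarithm altogether. Call a completely multiplicative function $f$ \emph{admissible} if $f(p)\in\mu_g$ for every $p$, except that $f(p)=0$ is also allowed when $p\equiv1\pmod g$. Every $\chi\in\F$ is admissible. Define
\[S_y(f,\alpha):=\sum_{P^+(n)\le y}\frac{f(n)\sin(2\pi n\alpha)}{\pi n},\qquad H(y):=\max_{f\text{ admissible}}\ \max_{\alpha\in[0,1]}|S_y(f,\alpha)|,\]
and let $y(V)$ be the largest integer $y$ with $H(y)\le V$. Put
\begin{gather*}
\Psi(t):=\int_0^1\log\Big(\frac1g\sum_{\zeta\in\mu_g}e^{t\re(\zeta e^{2\pi i\theta})}\Big)d\theta,\\
A_g:=\int_0^1\frac{\Psi(t)}{t^2}dt+\int_1^\infty\frac{\Psi(t)-\beta t}{t^2}dt,\qquad C_g:=\beta e^{-1-A_g/\beta}.
\end{gather*}
The following statement will serve only to enlarge a range.
\begin{itemize}
\item[(Z)] There is $\sigma_0<1$ such that no finite order Hecke $L$-function of $\mathbb Q(\mu_g)$ vanishes in $\re s>\sigma_0$.
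\end{itemize}

\begin{thm}\label{Log}
Let $V\to\infty$ and $y=y(V)$. If $y=o(\log Q)$, then
\[\Phi_Q(V)=\exp\Big(-\big(C_g+o(1)\big)\frac y{\log y}\Big).\]
Under \textup{(Z)}, the same holds for $y=o(\log Q\log_2Q)$.
\end{thm}

\begin{rem}
For $g=3$, (Z) is the main result of the preprint \cite{OA}; see \cite{Liu} for other fields. The formula must fail for $y\ge (2/C_g)\log Q\log_2Q$, where it would count a positive number of characters smaller than one.
\end{rem}

\begin{rem}
Three points are left open. We do not evaluate the minimum defining $W(V)$ in closed form. That is a problem of Littlewood type for $\psi$, for which the bounds in \cite[Theorem 2]{DW} differ by a constant factor even under GRH. Our evaluation of $H(y)$, in Theorem \ref{Smooth} below, is not precise enough to eliminate $H$ from Theorem \ref{Log}. Lastly, for composite $g$ our family is smaller than that of \cite{DW}.
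\end{rem}

\subsection{Key ideas in the proofs}
To make $S_y(f,\alpha)$ large, one takes $f(p)$ to be the element of $\mu_g$ nearest to $\psi(p)$, for some odd $\psi$. Since $\psi$ has even order, there are ties. The way they are broken does not affect the modulus of the Euler product of $f\bpsi$. But if they are all broken in the same direction, the mean of $f\bpsi(p)$ is the non-real number $\kappa$, of argument $\pi/K$. The tail $n>y^u$ of the series $\sum f\bpsi(n)/n$ is then turned through an angle of about $\pi u/K$ relative to the whole series. Once $u$ passes $K/2$ it pays to remove this tail, which can be done by moving $\alpha$ slightly away from a rational. We prove that this strategy is optimal by a deformation argument.

For Theorem \ref{Log} we linearize in the primes close to $y$, as in \cite{DWZZ}. We show that for every nearly extremal pair $(f,\alpha)$ the coefficients of the linear form are $\bpsi(p)+o(1)$, with $\psi$ of large order. So all such pairs obey the same large deviation law. The same linear form governs the local growth of $H$, and the unknown lower order terms of $H$ cancel.

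\subsection{A structure result}
Let $N_\chi$ be a point where the maximum in $M(\chi)$ is attained. Lamzouri and Nath \cite{LN} showed that for most cubic $\chi$ with $M(\chi)>V$, the ratio $N_\chi/q$ is close to a rational of denominator $(\log V)^{1/2+o(1)}$, and $M(\chi)=m^{-1/2+o(1)}|L(1+it,\chi\bpsi)|$ for some $\psi$ and some small $t$. We remove the twist by $t$ and find the distance to the rational.

\begin{thm}\label{Structure}
Let $V$ and $y$ be as in Theorem \ref{Log}. For all but a proportion $o(1)$ of the $\chi\in\F$ with $M(\chi)>V$, there are an odd primitive $\psi\pmod m$ and a reduced fraction $b/r$ such that:
\begin{itemize}
\item[1.] $r\in\{m,2m\}$, and both $m$ and $K=K_\psi$ are $(\log V)^{1/2+o(1)}$;
\item[2.] $|N_\chi/q-b/r|=y^{-(1/2+o(1))K}$;
\item[3.] $M(\chi)=\big(D_K+O(V^{-1/11})\big)\,\varpi_m\max(1,|\chi(2)-\psi(2)|)\,|L(1,\chi\bpsi)|$.
\end{itemize}
\end{thm}

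\subsection{Notation}
Throughout, $\ell:=\log y$ and $e(x):=e^{2\pi ix}$. The letter $p$ denotes a prime, and $P^+(n)$ and $P^-(n)$ are the largest and smallest prime factors of $n$. The letter $\psi$ denotes an odd primitive character, with $m,K,\kappa$ as above. Implied constants may depend on $g$ and on parameters declared fixed, and need not be effective. Statements involving $o(1)$ are proved along arbitrary sequences, and are therefore uniform.

\section{Key components of the proof of Theorem \ref{Main}}

Characters of odd order are even. P\'olya's expansion \cite[(9.19)]{MV07} therefore reads, for $\chi\in\F$ and $Z\geq 1$,
\begin{equation}\label{Polya}
\sum_{n\le\alpha q}\chi(n)=\tau(\chi)\sum_{n\le Z}\frac{\overline\chi(n)\sin(2\pi n\alpha)}{\pi n}+O\Big(1+\frac{q\log q}Z\Big),
\end{equation}
where the Gauss sum has modulus $|\tau(\chi)|=\sqrt q$. We write $S_\infty(\chi,\alpha)$ for the convergent series $\sum_{n\ge1}\chi(n)\sin(2\pi n\alpha)/(\pi n)$. Our main task is to understand its smooth part. Let
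\begin{equation}\label{H1}
H_1(\ell):=\max_\psi D_K\,\A(\psi)(e^\gamma\ell)^{\beta_\psi},
\end{equation}
so that $W$ is the inverse function of $H_1$.

\begin{thm}\label{Smooth}
As $y\to\infty$ we have
\[H(y)=H_1(\ell)+O(\ell^{3/4})=\ell^\beta(\log\ell)^{-1/4+o(1)}.\]
Moreover, if $f$ is admissible and $|S_y(f,\alpha)|\sim H(y)$, then there is $\psi$ with $m\le\ell$ and $K\to\infty$ such that, uniformly for $\ell<p\le y^2$,
\begin{equation}\label{rigid}
S_y(f,p\alpha)=\big(\bpsi(p)+o(1)\big)S_y(f,\alpha).
\end{equation}
\end{thm}

We say that $y$ is \emph{in range} if $y\to\infty$ and either $y=o(\log Q)$, or (Z) holds and $y=o(\log Q\log_2Q)$. In both cases $e^{y/\ell}=Q^{o(1)}$. The next result is a variant of \cite[Theorem 2.2]{LN}.

\begin{thm}\label{Tail}
Fix $B\ge1$, let $y$ be in range, and put $w:=y\ell^{12}$. For all but a proportion $O(e^{-By/\ell})$ of $\chi\in\F$, we have $q>\sqrt Q$ and
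\[\sup_\alpha|S_\infty(\chi,\alpha)-S_w(\chi,\alpha)|\ll1/\ell.\]
In particular, $M(\chi)=\max_\alpha|S_w(\chi,\alpha)|+O(1/\ell)$ for these characters.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main} assuming Theorems \ref{Log} and \ref{Smooth}]
Let $y=y(V)$. Since $H(y)\le V<H(y+1)$ and $3/(4\beta)<10/11$, Theorem \ref{Smooth} gives $H_1(\ell)=V(1+O(V^{-1/11}))$. All the exponents $1/\beta_\psi$ lie in $[1,4/3]$, by \eqref{kappa} below, so
\[\ell=W(H_1(\ell))=W(V)\big(1+O(V^{-1/11})\big).\]
The error here is $O(W(V)^{0.926})$, so $y=o(\log Q)$ in the stated range. Theorem \ref{Log} now gives $\log_2(1/\Phi_Q(V))=\ell+O(\log\ell)$, as required.
\end{proof}

\subsection{Organization of the paper}
Section \ref{Prelim} collects preliminary estimates. In Section \ref{Ext} we solve the extremal problem which produces $D_K$. Theorems \ref{Smooth}, \ref{Tail}, \ref{Log} and \ref{Structure} are then proved in Sections \ref{SecSmooth}, \ref{SecTail}, \ref{SecLog} and \ref{SecStr} respectively.

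\section{Preliminary results}\label{Prelim}

\subsection{The Euler products attached to $\psi$}
As $\psi$ has even order, $2g\mid K$ and $K\le gm$. Hence
\begin{equation}\label{kappa}
3/4\le\cos^2(\pi/2g)\le\beta_\psi\le|\kappa|\le1,\qquad\beta-\beta_\psi\asymp K^{-2}.
\end{equation}
For $\xi\in\{0,1\}$ we have $I(\xi+it)=-\log(1+|t|)+O(1)$. It follows that $j_\kappa(u)=1+O(e^{-u})$, and so $1\le D_K\ll1$.

Let $h(z):=\max_{\zeta\in\mu_g}\re(\zeta\bar z)$, which is at least $1/2$ when $|z|=1$. Then $U_p(\psi)\ge1$ and $\log U_p(\psi)=h(\psi(p))/p+O(p^{-2})$. For admissible $f$ we write
\begin{gather*}
F:=f\bpsi,\qquad\nu:=\max(1,|f(2)-\psi(2)|),\\
\PP_x(F):=\prod_{p\le x}\Big(1-\frac{F(p)}p\Big)^{-1},\qquad E_\psi(x):=\prod_{p\le x}U_p(\psi).
\end{gather*}
For $x\geq 2$, the inequality
\begin{equation}\label{local}
\nu|\PP_x(F)|\le E_\psi(x)
\end{equation}
holds factor by factor. Let $f_\psi$ be an admissible function whose value at each $p$ attains the maximum in $U_p(\psi)$, with $\arg (f_\psi\bpsi)(p)\in(-\pi/g,\pi/g]$ for $p\nmid2m$. It gives equality in \eqref{local}.

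The computations in the next lemma go back to \cite{GS07,LM}.

\begin{lem}\label{Euler}
\textup{(a)} For fixed $B$ and $m\le(\log x)^B$,
\[\varpi_mE_\psi(x)=\A(\psi)(e^\gamma\log x)^{\beta_\psi}\exp\big(O(1/\log x)\big).\]
\textup{(b)} Let $m\le\ell$, $x\ge\exp(\ell^{1/4})$ and $2x\le x'\le y$. Define $c$ by
\[\sum_{x<p\le x'}\frac{F(p)}p=c\log\frac{\log x'}{\log x}.\]
Then $|c|\le|\kappa|+O(\ell^{-4})$ and $\re c\le\re\kappa+O(\ell^{-4})$. If $f=f_\psi$, then $c=\kappa+O(\ell^{-4})$.

\noindent\textup{(c)} We have $H_1(\ell)=\ell^\beta(\log\ell)^{-1/4+o(1)}$. If the term of $\psi$ in \eqref{H1} is $\gg H_1(\ell)$, then both $m$ and $K$ are $(\log\ell)^{1/2+o(1)}$.
\end{lem}

\begin{proof}
Summing a geometric series shows that the mean of $e(j/K)$ over $-K/2g<j\le K/2g$ is $\kappa$. Let $|z|=1$. As $h$ is invariant under $\mu_g$, the mean of $h(z\psi(a))$ over the reduced classes $a\bmod m$ equals the mean of $h$ over $z\mu_K$. This is the real part of $\bar z$ times the mean of $K/g$ consecutive $K$-th roots of unity. It is thus at most $|\kappa|$, and it equals $\re\kappa$ when $z=1$. Since $\re(\bar zF(p))\le h(z\psi(p))$, parts (a) and (b) follow from the Siegel--Walfisz theorem and Mertens' formula.

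Taking $x=\exp(m^\ep)$ in (a), and using $1\le E_\psi(x)\ll\log x$, gives $\A(\psi)=m^{-1/2+o(1)}$ as $m\to\infty$. A character of order $m-1$ to a prime modulus $m\asymp\sqrt{\log\ell}$ then shows that $H_1(\ell)\ge\ell^\beta(\log\ell)^{-1/4-o(1)}$. By \eqref{kappa}, any term this large has $m\le(\log\ell)^{1/2+o(1)}$ and $K^2\gg\log\ell/\log_2\ell$. As $K\le gm$, part (c) follows.
\end{proof}

\subsection{Logarithmic sums over smooth numbers}
Put
\begin{gather*}
T_x(N):=\sum_{n\le N,\ P^+(n)\le x}\frac{F(n)}n,\qquad R_x(N):=\PP_x(F)-T_x(N),\\
\|R_x\|:=\sup_{N>0}N^{1/\log x}|R_x(N)|.
\end{gather*}
Part (b) below is a version of \cite[Lemma 5]{DW} with decay in $N$. Earlier bounds of Hal\'asz type for these sums are in \cite{Go,LM}.

\begin{lem}\label{Halasz}
\textup{(a)} Let $U\ge2$ and $v=x^{1/U}\ge e^4$. Let $\mathcal N$ be the set of positive integers all of whose prime factors lie in $(v,x]$. Then, with an absolute implied constant,
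\[T_x(N)=\PP_v(F)\sum_{b\in\mathcal N,\ b\le N}\frac{F(b)}b+O\big(\|R_v\|N^{-1/\log x}\big).\]
\textup{(b)} For $x\ge e^4$ and fixed $\ep>0$, we have $\displaystyle\|R_x\|\ll\max_{2\le v\le x}\Big(\frac{\log x}{\log v}\Big)^\ep|\PP_v(F)|$.

\noindent\textup{(c)} If also $\log x\ge(\log m)^2$, then $\|R_x\|\ll E_\psi(x)$.
\end{lem}

\begin{proof}
Let $\sigma=1/\log x$. We claim that for all $X>0$,
\begin{equation}\label{short}
\sum_{b\in\mathcal N,\ X<b\le Xv}b^{\sigma-1}\ll1 .
\end{equation}
We may assume $X\ge v$, since $\mathcal N\cap[1,v]=\{1\}$. Inserting $\log X\le\sum_{d\mid b}\Lambda(d)$ bounds the sum by
\[\frac1{\log X}\sum_{\substack{a\in\mathcal N\\ a\le X}}a^{\sigma-1}\sum_{\substack{d\in\mathcal N\\X/a<d\le Xv/a}}\Lambda(d)d^{\sigma-1}\ll\frac{\log v}{\log X}\prod_{v<p\le\min(X,x)}(1-p^{\sigma-1})^{-1}\ll1.\]
Now $T_x(N)=\sum_{b\in\mathcal N,\,b\le N}F(b)b^{-1}\big(\PP_v(F)-R_v(N/b)\big)$, and in this sum
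\[|R_v(N/b)|\le\|R_v\|(b/N)^\sigma(b/N)^{1/(2\log v)}.\]
Applying \eqref{short} with $X=Nv^{-j}$ for $j\ge1$ proves (a).

Rankin's trick gives $\sum_{b\in\mathcal N,\,b>N}1/b\ll UN^{-\sigma}$. So (a) implies
\[\|R_x\|\le C\big(U|\PP_v(F)|+\|R_v\|\big)\]
with $C$ absolute. Fix $U\geq2$ with $C\le U^{\ep/2}$, and iterate along $v_j=x^{1/U^j}$ until $e^4\le v_j<e^{4U}$. At that point $\|R_{v_j}\|\ll1\ll|\PP_{v_j}(F)|$. Since $C^j\le U^{-j\ep/2}(\log x/\log v_j)^\ep$, we obtain (b).

For (c), take $\ep=1/4$ and use \eqref{local}. If $v\ge m$, then $E_\psi(x)/E_\psi(v)\gg(\log x/\log v)^{1/2}$, because $h\ge1/2$. If $v<m$, then $(\log x)^{1/4}E_\psi(v)\le(\log x)^{1/4}E_\psi(m)\ll E_\psi(x)$.
\end{proof}

\subsection{The random model}
Let $\X(p)$ be independent random variables. If $p\equiv1\pmod g$, then $\X(p)=0$ with probability $\varphi(g)/(p+\varphi(g))$. In all other cases $\X(p)$ is uniform on $\mu_g$. Extend $\X$ completely multiplicatively. For $g=3$ this is the model of Darbar, David, Lal\'in and Lumley \cite{DDLL}. We write $\ex_Q$ and $\pr_Q$ for the mean and the proportion over $\F$.

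\begin{lem}\label{Orth}
We have $\#\F\asymp Q$, and there is $\delta\in(0,1/4)$ such that
\begin{equation}\label{orth}
\ex_Q\chi(n)=\ex\X(n)+O(Q^{-\delta})
\end{equation}
for $n\le Q^\delta$. Under \textup{(Z)} this holds for $\log n\le\log Q\log_2Q$.
\end{lem}

\begin{proof}
Let $\mathbb K=\mathbb Q(\mu_g)$, and let $\rho_n(\mathfrak p)=(n/\mathfrak p)_g$ be the power residue symbol. By class field theory, $\rho_n$ is a finite order Hecke character whose conductor has norm $\ll n^{O(1)}$. It is principal exactly when the real $g$-th root of $n$ lies in $\mathbb K$. That root then generates a real Galois extension of $\mathbb Q$, so it is rational because $g$ is odd.

For $p\equiv1\pmod g$, the $\varphi(g)$ symbols $(\cdot/\mathfrak p)_g$ with $\mathfrak p\mid p$ are the characters of order $g$ modulo $p$. Summing over the whole family gives
\[1+\sum_\chi\frac{\chi(n)}{q^s}=\prod_{p\equiv1\,(g)}\Big(1+p^{-s}\sum_{\mathfrak p\mid p}\rho_n(\mathfrak p)\Big)=L(s,\rho_n)G_n(s).\]
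Here the Euler factors at $\mathfrak p\mid gn$ are omitted from $L(s,\rho_n)$, and $G_n$ is holomorphic and bounded in $\re s\ge3/4$, uniformly in $n$. There is a pole at $s=1$ only if $n$ is a $g$-th power. In all cases the residue is $c_0\,\ex\X(n)$, with $c_0>0$ independent of $n$.

The coefficients of this series are $O(q^\ep)$. Smooth the condition $q\le Q$ over an interval of length $Q^{1-\delta_1}$, and move the contour to $\re s=\sigma_1\in[3/4,1)$. The convexity bound gives
\[\sum_{\chi\in\F}\chi(n)=c_0Q\,\ex\X(n)+O\big(Q^{1-\delta_1+\ep}+Q^{\sigma_1+O(\delta_1)}n^{O(1)}\big).\]
The first assertions follow on taking $\delta_1$, and then $\delta$, small.

Under (Z) take $\sigma_1>\sigma_0$. Littlewood's argument, via the Borel--Carath\'eodory and three circles theorems \cite[\S14.2]{Ti}, bounds the primitive $L$-function on $\re s=\sigma_1$ by $\exp(O(\log^\theta(n(|\im s|+2))))$ for some $\theta<1$. The omitted factors contribute $\exp(O(\log^{1/4}2n))$. So $n^{O(1)}$ may be replaced by $Q^{o(1)}$ in the stated range.
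\end{proof}

If $y$ is in range, \eqref{orth} thus holds for all $n\le e^{O(y)}$. We record two consequences. First, let $P(\chi)=\sum_{n\le N}a_n\chi(n)$ with $\sum|a_n|\le a$. Suppose \eqref{orth} holds up to $N^{gk}$, where $k\ge 1$ is an integer. Since $\overline\chi=\chi^{g-1}$, expanding $|P|^{2k}$ gives
\begin{equation}\label{Markov}
\pr_Q(|P(\chi)|>t)\le t^{-2k}\|P(\X)\|_{2k}^{2k}+O\big(Q^{-\delta}(a/t)^{2k}\big).
\end{equation}
Second, the indicator of $\chi(p)=\zeta$ is $g^{-1}\sum_{j=1}^g(\bar\zeta\chi(p))^j$, and that of $\chi(p)=0$ is $1-\chi(p)^g$. So if $y$ is in range, any event $\mathcal E$ depending only on the values at primes $p\le x$, where $x\ll y$, satisfies
\begin{equation}\label{TV}
\pr_Q(\chi\in\mathcal E)-\pr(\X\in\mathcal E)\ll(2g+2)^{\pi(x)}Q^{-\delta}\ll Q^{-\delta/2}.
\end{equation}

We also need the following form of Bonami's inequality \cite{Bo}.

\begin{lem}\label{Bonami}
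For finite sums over squarefree $d$ and integers $k\ge1$,
\[\Big\|\sum_da_d\X(d)\Big\|_{2k}^2\le\sum_d(2k)^{\omega(d)}|a_d|^2,\]
where $\omega(d)$ is the number of prime factors of $d$.
\end{lem}

\begin{proof}
We have $|a+b\X(p)|^2\le|a|^2+|b|^2+2\re(\bar ab\X(p))$. The last real part has mean zero and modulus at most $|ab|$. By convexity and the bound $\binom{2k}{2j}\le\binom kj(2k)^j$,
\[\ex|a+b\X(p)|^{2k}\le\tfrac12(|a|+|b|)^{2k}+\tfrac12(|a|-|b|)^{2k}\le(|a|^2+2k|b|^2)^k.\]
If $a,b$ are random and independent of $\X(p)$, Minkowski's inequality then gives $\|a+b\X(p)\|_{2k}^2\le\|a\|_{2k}^2+2k\|b\|_{2k}^2$. Now induct on the number of primes.
\end{proof}

\section{An extremal problem for the complex Dickman function}\label{Ext}

As in \cite{GS01}, we shall model the values $F(y^v)$ at primes by a function $c(v)$. In this section $K$ is large. Let $\mathcal C_K$ be the convex set of step functions $c:(0,1]\to\mathbb C$ such that
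\[|c|\le|\kappa|,\qquad d:=\re(\kappa-c)\ge0,\qquad\Delta(c):=\int_0^1\frac{d(v)}v\,dv\le1.\]
These conditions imply
\begin{equation}\label{geom}
(\im c)^2\le(\im\kappa)^2+2d,\qquad|c-\beta|\ll K^{-1}+\sqrt d .
\end{equation}
Define $Z_c$ and $P_c$ by
\[\log Z_c(s):=\int_0^1c(v)\frac{e^{sv}-1}v\,dv=\beta I(s)+P_c(s).\]
By \eqref{geom} and Cauchy--Schwarz, $P_c(it)\ll K^{-1}\log(2+|t|)+\sqrt{\log(2+|t|)}$. As $\beta>3/4$ and $|c|\le1$, we get
\begin{equation}\label{decay}
|Z_c(\xi+it)|\le e^{I(\xi)}|Z_c(it)|\ll e^{I(\xi)}(1+|t|)^{-3/4}\qquad(\xi\ge0).
\end{equation}
We may therefore define, independently of $\xi>0$,
\[\Sigma_c(u):=1-\frac1{2\pi i}\int_{\re s=\xi}Z_c(s)e^{-us}\frac{ds}s .\]
Then $\Sigma_\kappa=j_\kappa$, and
\begin{equation}\label{Rankin}
|1-\Sigma_c(u)|\ll e^{I(\xi)-u\xi}\qquad(\xi\ge1).
\end{equation}
The classical saddle point estimate for Dickman's function extends to this setting.

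\begin{lem}\label{Saddle}
Let $u\to\infty$ with $u\le K$, and let $c\in\mathcal C_K$ satisfy $\Delta(c)\ll e^{-u}$. Define $\xi$ by $\beta I'(\xi)=u$, and put
\[\varrho:=\frac{e^{\beta I(\xi)-u\xi}}{\xi\sqrt{2\pi u}}=u^{-(1+o(1))u},\qquad\phi(c):=\int_0^1\im c(v)\frac{e^{\xi v}-1}v\,dv.\]
Then $|\phi(c)|\le\pi u/K+o(1)$ and $\phi(\kappa)=\pi u/K+o(1)$. Moreover, uniformly for $0<v\le1$,
\begin{align}
1-\Sigma_c(u)&=\big(e^{i\phi(c)}+o(1)\big)\varrho,\label{sad1}\\
\Sigma_c(u)-\Sigma_c(u-v)&=\big(e^{i\phi(c)}+o(1)\big)\varrho\,(e^{\xi v}-1).\label{sad2}
\end{align}
\end{lem}

\begin{proof}
We have $\xi\sim\log u$, $e^\xi\asymp u\xi$ and $\beta I(\xi)\sim\beta I''(\xi)\sim u$. Also $(e^{\xi v}-1)/v\le e^\xi$ and $e^\xi\int_0^1\sqrt {d(v)}\,dv\le e^\xi\sqrt{\Delta(c)}=o(1)$. Thus \eqref{geom} gives the assertions on $\phi$, together with
\[P_c(\xi)=i\phi(c)+o(1),\qquad \int_0^1|c(v)-\beta|\Big(e^{\xi v}+\frac{e^{\xi v}-1}v\Big)dv\ll1.\]
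For $s=\xi+it$ it follows that $P_c(s)=P_c(\xi)+O(|t|)$ and $P_c(s)=P_c(it)+O(1)$. The latter estimate and \eqref{decay} yield
\begin{equation}\label{minor}
|Z_c(s)|\ll\frac{e^{\beta I(\xi)}}{(1+|t|)^{3/4}}\exp\Big(-\beta\int_0^1(1-\cos tv)\frac{e^{\xi v}-1}v\,dv\Big).
\end{equation}
Restricting to $v\ge1-1/\xi$ shows that the last integral is $\gg ut^2$ for $|t|\le1$, and $\gg u/\xi^2$ for $|t|\ge1$. So the range $|t|>u^{-2/5}$ contributes $o(\varrho)$ to $1-\Sigma_c(u)$. For $|t|\le u^{-2/5}$, the bound $I'''(s)\ll u$ gives
\[Z_c(s)e^{-us}=\big(e^{i\phi(c)}+o(1)\big)\exp\big(\beta I(\xi)-u\xi-\tfrac12\beta I''(\xi)t^2\big).\]
Integrating proves \eqref{sad1}.

By \eqref{decay}, $Z_c$ is square integrable on $\re s=\xi$, so $\Sigma_c$ is absolutely continuous. Integration by parts gives, for almost all $x$,
\[x\Sigma_c'(x)=\frac1{2\pi i}\int_{\re s=\xi}Z_c(s)\widehat c(s)e^{-xs}ds,\qquad\widehat c(s):=\int_0^1c(v)e^{sv}dv.\]
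Plancherel's theorem gives $\int|\widehat c(s)|^2dt\ll e^{2\xi}$. By Cauchy--Schwarz and \eqref{minor}, the range $|t|>u^{-2/5}$ is again negligible. In the remaining range $\widehat c(s)\sim u$. Hence $\Sigma_c'(x)=(e^{i\phi(c)}+o(1))\varrho\,\xi e^{\xi(u-x)}$ on $[u-1,u]$, which integrates to \eqref{sad2}.
\end{proof}

\begin{pro}\label{Extremal}
Let $K\to\infty$. Then \eqref{DK} holds, and the supremum defining $D_K$ is attained at some $u\sim K/2$. Moreover, suppose that $c\in\mathcal C_K$, $u\to\infty$ and
\begin{equation}\label{near}
e^{-\Delta(c)}|\Sigma_c(u)|\ge D_K-K^{-K}.
\end{equation}
Then $u\sim K/2$ and $e^{-\Delta(c)/2}|\Sigma_c(u)|\le|j_\kappa(u)|$. In particular, $e^{-\Delta(c)}|\Sigma_c(u)|\le D_K$ for all $c\in\mathcal C_K$, once $K$ and $u$ are large.
\end{pro}

\begin{proof}
Apply \eqref{sad1} with $c=\kappa$ and $u=(1/2+\ep)K$, for a small fixed $\ep>0$. It gives $|j_\kappa(u)|\ge1+(\sin\pi\ep+o(1))\varrho$. Hence $D_K\ge1+K^{-(1/2+o(1))K}$.

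Now assume \eqref{near}, and write $\Delta=\Delta(c)$. Then $|1-\Sigma_c(u)|$ is at least $K^{-(1/2+o(1))K}$, and also at least $\Delta$. Taking $\xi=\log K$ and $\xi=1$ in \eqref{Rankin}, we find that $u\le(1/2+o(1))K$ and $\Delta\ll e^{-u}$. So Lemma \ref{Saddle} applies, and we use its notation from now on. Since $|\Sigma_c(u)|>1$, \eqref{sad1} forces $\cos\phi(c)\le o(1)$. But $|\phi(c)|\le\pi u/K+o(1)\le\pi/2+o(1)$. Therefore $u\sim K/2$ and $|\phi(c)|\to\pi/2$. Replacing $c$ by $\bar c$ if necessary, we may assume that $\phi(c)\to\pi/2$.

We deform $c$ to $\kappa$ along $c_\theta:=(1-\theta)c+\theta\kappa\in\mathcal C_K$, for $0\le\theta\le1$. By linearity, $\Delta(c_\theta)=(1-\theta)\Delta$ and $\phi(c_\theta)=\pi/2+o(1)$. Differentiating under the integral sign, which \eqref{decay} permits, gives
\[\frac{\partial}{\partial\theta}\Sigma_{c_\theta}(u)=-\int_0^1(\kappa-c(v))\big(\Sigma_{c_\theta}(u)-\Sigma_{c_\theta}(u-v)\big)\frac{dv}v.\]
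Write $\kappa-c=d+i\eta$. By \eqref{geom} we have $\im c\le\im\kappa+d/\im\kappa$, so $\eta\ge-Kd$. Using \eqref{sad2} and $\Sigma_{c_\theta}(u)=1+o(1)$, we obtain
\[\frac\partial{\partial\theta}\log|\Sigma_{c_\theta}(u)|=\varrho\int_0^1\re\big((d+i\eta)(-i+o(1))\big)\frac{e^{\xi v}-1}v\,dv\ge-2K\varrho e^\xi\Delta\ge-\frac\Delta2 .\]
Integrating over $\theta$ gives $|j_\kappa(u)|\ge e^{-\Delta/2}|\Sigma_c(u)|$, as claimed.

Finally, since $D_K>1$ and $j_\kappa(u)\to1$ as $u\to\infty$, the supremum is attained at some point $u_K$. By dominated convergence, $j_\kappa\to j_\beta$ uniformly on $[0,\infty)$. Now $j_\beta$ is the distribution function of an unbounded random variable: the sum of the points of a Poisson process of intensity $\beta\,dv/v$ on $(0,1]$. So $j_\beta$ is increasing with $0\le j_\beta<1$, and therefore $u_K\to\infty$. What we have proved, applied with $c=\kappa$, gives $u_K\sim K/2$. Then \eqref{sad1} gives the upper bound in \eqref{DK}.
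\end{proof}

\section{The maximum of the smooth part: Proof of Theorem \ref{Smooth}}\label{SecSmooth}

Throughout this section $f$ is admissible and $y$ is large. We use two results of Goldmakher \cite[Corollary 2.2 and Lemma 4.1]{Go}, which rest on \cite{MV77}. Let $(b,r)=1$, $r\le\ell^5$, and $N:=|r\alpha-b|^{-1}\in[\ell^5,\infty]$. Then
\begin{align}
S_y(f,\alpha)&\ll\log\ell+\ell\,r^{-1/2}(\log r)^{5/2}\qquad(r\ge2),\label{Go1}\\
S_y(f,\alpha)&=\sum_{n\le N,\ P^+(n)\le y}\frac{f(n)\sin(2\pi nb/r)}{\pi n}+O(\log\ell).\label{Go2}
\end{align}
By Dirichlet's theorem, every $\alpha$ has such an approximation. Unless $3\le r\le\ell$, these estimates give $S_y(f,\alpha)\ll\ell^{3/4}$.

The reduction to a single character originates in \cite{GS07}; compare \cite[Proposition 7]{DW}. We need it as an asymptotic formula.

\begin{lem}\label{Major}
Let $3\le r\le\ell$. There is $\psi$ with $m\mid r$, depending only on $f,y,r$, such that for all $b,\alpha,N$ as above,
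\[S_y(f,\alpha)=\frac{\tau(\psi)\bpsi(b)}{\pi i\varphi(m)}\lambda(r/m)\,T_y(N)+O(\ell^{3/4}).\]
Here $T_y$ is formed with $F=f\bpsi$, and $\lambda$ is multiplicative with
\[\lambda(p^a)=\Big(\frac{f(p)}p\Big)^a\quad(p\mid m),\qquad\lambda(p^a)=\Big(\frac{f(p)}p\Big)^{a-1}\frac{f(p)-\psi(p)}{p-1}\quad(p\nmid m).\]
Every other odd primitive $\psi'$ of conductor dividing $r$ has $|\PP_y(f\overline{\psi'})|\le\ell^{3/4}$.
\end{lem}

Note that $|\lambda(r/m)|\le\nu$, with equality for $r=m$ or for $r=2m$.

\begin{proof}
We begin with a repulsion argument in the style of \cite{BGS}. List the odd primitive characters of conductor dividing $r$ as $\psi_1,\psi_2,\dots$, in decreasing order of $B_i:=\max_{2\le v\le y}|\PP_v(f\bpsi_i)|$. Let $v_i$ attain this maximum. For $i\ne i'$, Siegel--Walfisz gives $\sum_{p\le v}\psi_i\bpsi_{i'}(p)/p=o(\log\ell)$, uniformly in $v$. So for fixed $j$, Cauchy--Schwarz gives
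\[j\log B_j\le\sum_{p\le y}\frac1p\Big|\sum_{i\le j}\psi_i(p)\mathbf 1_{p\le v_i}\Big|+O(1)\le(\sqrt j+o(1))\log\ell.\]
Take $\psi=\psi_1$. By Lemma \ref{Halasz}(b), the sums $T_y$ formed with $f\bpsi_i$ are $\ll\ell^{1/\sqrt2+\ep}$ for $i\ge2$, and $\ll\ell^{1/5+\ep}$ for $i\ge25$.

Group the terms of \eqref{Go2} according to $d=(n,r)$. The sum there becomes
\[\sum_{ds=r}\frac{f(d)}{\pi i\,d\,\varphi(s)}\sum_{\substack{\xi\bmod s\\\xi\text{ odd}}}\tau(\xi)\overline\xi(b)\sum_{\substack{n\le N/d\\P^+(n)\le y}}\frac{f\overline\xi(n)}n .\]
Suppose that $\xi$ is induced by $\psi$, and write $s=mv$. Then $\tau(\xi)=\mu(v)\psi(v)\tau(\psi)$, and the inner sum equals $\sum_{a\mid v}\mu(a)F(a)a^{-1}T_y(N/da)$. The same formulas hold for each $\psi_i$. They show that the $\psi_i$ with $i\ge2$ contribute
\[\ll r^{-1/2+\ep}\big(\ell^{1/\sqrt2+\ep}+r\ell^{1/5+\ep}\big)\ll\ell^{3/4}.\]
For $\psi$, we replace $T_y(N/da)$ by $T_y(N)$, at a total cost $O((\log\ell)^3)$. This gives the stated formula with
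\[\lambda(t)=\sum_{dv=t}\frac{f(d)}d\,\frac{\mu(v)\psi(v)}{\varphi(v)}\prod_{p\mid v}\Big(1-\frac{F(p)}p\Big),\]
which has the stated values at prime powers.
\end{proof}

Next we rule out short truncations, by refining the argument of \cite[Proposition 6]{DW}.

\begin{lem}\label{Short}
For each $u_0\geq 1$ there is $\ep_0>0$ such that $\nu|T_y(N)|\le(1-\ep_0)E_\psi(y)$ whenever $1\le N\le y^{u_0}$, $m\le\ell$, and $y$ and $K$ are large in terms of $u_0$.
\end{lem}

\begin{proof}
Fix a large $U$, put $v=y^{1/U}$, and let $y,K\to\infty$. Up to $o(1)$, the sum over $b$ in Lemma \ref{Halasz}(a) is
\[\sum_{0\le k\le Uu_0}\frac1{k!}\sum_{\substack{v<p_1,\dots,p_k\le y\\p_1\cdots p_k\le N}}\frac{F(p_1)\cdots F(p_k)}{p_1\cdots p_k}.\]
Cut $(v,y]$ into intervals $(x,x']$ with $2\le x'/x\le4$. This divides $(v,y]^k$ into boxes. The boxes meeting the boundary $p_1\cdots p_k=N$ contribute $o(1)$, since $p_1,\dots,p_{k-1}$ then determine $p_k$ up to a bounded factor. On the other boxes the sum factors, and Lemma \ref{Euler}(b) applies with $|\kappa|=\beta+o(1)$. At most $2u_0$ of the $p_i$ can exceed $\sqrt y$. So the modulus of the sum is at most
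\[\exp\Big(\beta\sum_{v<p\le\sqrt y}\frac1p\Big)\sum_{k\le2u_0}\frac{(\beta\log2)^k}{k!}+o(1)=U^\beta\,\Pi+o(1),\]
where $\Pi:=2^{-\beta}\sum_{k\le2u_0}(\beta\log2)^k/k!<1$. Lemma \ref{Euler}(a) gives $E_\psi(v)\sim U^{-\beta}E_\psi(y)$. Hence, by \eqref{local} and Lemma \ref{Halasz}(a) and (c),
\[\nu|T_y(N)|\le\big(\Pi+O(U^{-\beta})+o(1)\big)E_\psi(y).\]
The implied constant is independent of $U$, so it suffices to take $U$ large.
\end{proof}

\begin{lem}\label{Transfer}
Let $K$ be large, $m\le\ell$, and $\nu|\PP_y(F)|\ge E_\psi(y)/2$. Then there is $c\in\mathcal C_K$ such that
\begin{gather}
\nu|\PP_y(F)|\le\big(1+O(1/\ell)\big)e^{-\Delta(c)}E_\psi(y),\label{tr1}\\
T_y(y^u)=\PP_y(F)\Sigma_c(u)+O(\ell^{3/4})\qquad(0\le u\le\infty),\label{tr2}
\end{gather}
where $\Sigma_c(\infty):=1$. If $f=f_\psi$, we may take $c=\kappa$.
\end{lem}

\begin{proof}
Let $y_0=\exp(\ell^{1/4})$, and cut $(y_0,y]$ into intervals $(x,x']$ with $2\le x'/x\le4$. When $y^v\in(x,x']$, let $c(v)$ be $1-\ell^{-3}$ times the number $c$ of Lemma \ref{Euler}(b). When $y^v\le y_0$, let $c(v)=\kappa$. Then $|c|\le|\kappa|$ and $\re c\le\re\kappa$. If $f=f_\psi$, take $c=\kappa$ throughout, which changes $c$ by $O(\ell^{-3})$. Since \eqref{local} holds factor by factor,
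\[\log\frac{E_\psi(y)}{\nu|\PP_y(F)|}\ge\sum_{y_0<p\le y}\frac{h(\psi(p))-\re F(p)}p+O(1/\ell)=\Delta(c)+O(1/\ell).\]
This proves \eqref{tr1}, and shows that $\Delta(c)\le1$.

Let $s=1+it$ with $|t|\le\ell^{1/2}$. Then
\[\log\prod_{p\le y}\frac{1-F(p)/p}{1-F(p)p^{s/\ell-1}}=\sum_{p\le y}F(p)\frac{p^{s/\ell}-1}p+O\Big(\frac{|s|}\ell\Big)=\log Z_c(s)+O(\ell^{-1/4}).\]
Indeed, the range up to $y_0$ contributes $O(|s|\ell^{-3/4})$ to both the sum and the integral, and $p^{s/\ell}$ varies by $O(|s|/\ell)$ on each of our intervals. The truncated Perron formula now gives, with $N=y^u$,
\begin{multline*}
R_y(N)=\frac{\PP_y(F)}{2\pi i}\int_{1-i\ell^{1/2}}^{1+i\ell^{1/2}}\big(1+O(\ell^{-1/4})\big)Z_c(s)e^{-us}\frac{ds}s\\
+O\bigg(\sum_{P^+(n)\le y}\frac{(n/N)^{1/\ell}}n\min\Big(1,\frac{\ell^{1/2}}{|\log(n/N)|}\Big)\bigg).
\end{multline*}
In the last sum, the terms with $|\log(n/N)|\le\ell$ contribute $O(\ell^{1/2}\log\ell)$, and the others $O(\ell^{1/2})$. Since $\PP_y(F)\ll\ell$, the bound \eqref{decay} allows us to drop the $O(\ell^{-1/4})$ and complete the integral at a cost $O(\ell^{3/4})$. This proves \eqref{tr2}.
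\end{proof}

\begin{proof}[Proof of Theorem \ref{Smooth}]
We start with the lower bound. Let $\psi$ attain the maximum in \eqref{H1}, so that Lemma \ref{Euler}(c) applies to it. Take $f=f_\psi$, and choose $r\in\{m,2m\}$ with $|\lambda(r/m)|=\nu$. By Proposition \ref{Extremal} there is $u\sim K/2$ with $|j_\kappa(u)|=D_K$. Put $\alpha=(1+y^{-u})/r$. Since $|\PP_y(F)|\ge E_\psi(y)/2>\ell^{3/4}$, the character selected in Lemma \ref{Major} is $\psi$. Lemmas \ref{Major}, \ref{Transfer} and \ref{Euler}(a) give
\[H(y)\ge|S_y(f,\alpha)|=\varpi_mE_\psi(y)D_K+O(\ell^{3/4})=H_1(\ell)+O(\ell^{3/4}).\]

Conversely, suppose that $|S_y(f,\alpha)|\ge(1-o(1))H_1(\ell)$. Choose $b/r$ as at the start of this section, and write $N=y^u$. Then $3\le r\le\ell$. Let $\psi$ be given by Lemma \ref{Major}, and put $E=E_\psi(y)$. Lemma \ref{Halasz}(c) gives $T_y(N)\ll E$, so $\varpi_mE\gg H_1(\ell)$. By Lemma \ref{Euler}, both $m$ and $K$ are $(\log\ell)^{1/2+o(1)}$, and $\varpi_mE\le(1+o(1))H_1(\ell)$. Therefore
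\[|\lambda(r/m)T_y(N)|\ge(1-o(1))E,\]
and Lemma \ref{Short} shows that $u\to\infty$. By Lemma \ref{Halasz}(c) again, $T_y(N/n)=\PP_y(F)+o(E)$ uniformly for $1\le n\le y^2$. With \eqref{local}, this gives
\begin{equation}\label{tight}
\nu|\PP_y(F)|\sim E,\qquad|\lambda(r/m)|\sim\nu .
\end{equation}
If $\ell<p\le y^2$, then $(pb,r)=1$, and Lemma \ref{Major} applies to $p\alpha$ with $pb$ and $N/p$ in place of $b$ and $N$. This proves \eqref{rigid}.

Finally, let $c$ be given by Lemma \ref{Transfer}. That lemma and Proposition \ref{Extremal} show that each of the following inequalities holds up to an error $O(\ell^{3/4})$:
\begin{equation}\label{chain}
\begin{aligned}
|S_y(f,\alpha)|&\le\varpi_m\nu|\PP_y(F)\Sigma_c(u)|\le\varpi_mE\,e^{-\Delta(c)}|\Sigma_c(u)|\\
&\le\varpi_mE\,D_K\le H_1(\ell).
\end{aligned}
\end{equation}
Applying this to a pair $(f,\alpha)$ attaining $H(y)$ completes the proof.
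\end{proof}

\section{The tail in P\'olya's expansion: Proof of Theorem \ref{Tail}}\label{SecTail}

We follow the moment method of \cite{BGGK,La,LN}. Put $Z=Q^{2/3}$, and discard the characters with $q\le\sqrt Q$. By \eqref{Polya} and Rankin's trick, the terms $n>Z$ contribute $O(1/\ell)$ to each of $S_\infty$ and $S_w$. For $N=2^jw\le Z$ with $j\geq0$, let
\[\mathcal B_N(\chi):=\max_\alpha\max_{x\le2N}\Big|\sum_{N<b\le x,\ P^-(b)>w}\frac{\chi(b)e(b\alpha)}b\Big|.\]
Writing $n=ab$ with $P^+(a)\le w<P^-(b)$, we obtain
\begin{equation}\label{blocks}
\sup_\alpha|S_\infty(\chi,\alpha)-S_w(\chi,\alpha)|\ll\frac1\ell+\ell\sum_N\mathcal B_N(\chi).
\end{equation}
Let $N^{-1/2}\le t\le1$. We round $\alpha$ to a grid of mesh $\asymp t/N$, and $x$ to one of mesh $\asymp tN$. Then $\mathcal B_N(\chi)>2t$ implies $|P(\chi)|>t$ for one of $O(Nt^{-2})$ fixed sums $P$ of the above form.

Suppose first that $N>Q^{\delta/20g}$. Take $t=(\log Q)^{-2}$ and $k=\lceil40g/\delta\rceil$, so that $N^k\ge Q^2$. As in \cite{LN}, we use the classical large sieve over all primitive characters. With $d_k$ the $k$-fold divisor function, it gives
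\[\sum_{\chi\in\F}|P(\chi)|^{2k}\ll N^k\sum_{N^k<n\le(2N)^k}\frac{d_k(n)^2}{n^2}\ll(\log Q)^{O(1)}.\]
Hence $\pr_Q(\mathcal B_N>2t)\ll Q^{-1/4}$.

Now let $N\le Q^{\delta/20g}$, and put
\[\eta:=\begin{cases}12\log\ell/\log w&\text{if }\log N\le y/\ell^2,\\1/2&\text{otherwise,}\end{cases}\qquad k:=\Big\lceil\frac1\eta\Big(8+\frac{4By}{\ell\log N}\Big)\Big\rceil .\]
In the first case $w^{1-\eta}=y$, $k=o(y)$ and $k\log N\ll y$. In the second case $k\ll\ell$ and $(2N)^{gk}\le Q^\delta$. So in both cases $2k\le w^{1-\eta}$, and \eqref{Markov} applies with $a=1$.

Write $b=c^2d$ with $d$ squarefree. Since $P^-(d)>w$, we have $(2k)^{\omega(d)}\le d^{1-\eta}$. Minkowski's inequality and Lemma \ref{Bonami} give
\[\|P(\X)\|_{2k}\le\sum_{c\ge1}\frac1{c^2}\Big(\sum_{N/c^2<d\le2N/c^2}d^{-1-\eta}\Big)^{1/2}\ll N^{-\eta/2}.\]
As $N^\eta\ge\ell^{12}$, this norm is at most $N^{-3\eta/8}$. With $t=N^{-\eta/4}$, \eqref{Markov} yields
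\[\pr_Q(\mathcal B_N>2t)\ll N^{5/4}\big(N^{-k\eta/4}+Q^{-\delta}N^{k\eta/2}\big)\ll N^{-3/4}e^{-By/\ell}+Q^{-\delta/2}.\]

Summed over all $N$, the exceptional proportions total $O(e^{-By/\ell})$. The thresholds $t$ total $O(\ell^{-2}+w^{-1/8}+1/\log Q)=O(\ell^{-2})$. The theorem now follows from \eqref{blocks} and \eqref{Polya}. \qed

\section{Large deviations for the primes near $y$: Proof of Theorem \ref{Log}}\label{SecLog}

Since $H(y)\le V<H(y+1)$ for $y=y(V)$, it suffices to estimate $\Phi_Q(H(y))$ for $y$ in range. Put $B=C_g+2$. Fix a large integer $J$, and let
\[z:=e^{-J}y,\qquad z':=e^Jy,\qquad w:=y\ell^{12},\qquad\ep_J:=e^{-J/4}.\]
We first let $y\to\infty$, and then $J\to\infty$.

\begin{lem}\label{Band}
For any coefficients $|a_p|\le2$,
\[\pr_Q\Big(\Big|\sum_{z'<p\le w}\frac{a_p\chi(p)}p\Big|>\frac{5\ep_J}\ell\Big)\le e^{-By/\ell}.\]
\end{lem}

\begin{proof}
For $J\le j\le12\log\ell$, let $P$ be the part of the sum with $e^jy<p\le e^{j+1}y$. Apply \eqref{Markov} with $a\ll1/\ell$, $t=e^{-j/4}/\ell$ and $k=\lceil4By/(j\ell)\rceil$. Lemma \ref{Bonami} gives $\|P(\X)\|_{2k}^2\ll k/(e^jy\ell)$, so $\|P(\X)\|_{2k}^2\le e^{-j/2}t^2$ for large $J$. Hence
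\[\pr_Q(|P|>t)\le e^{-2By/\ell}+Q^{-\delta}e^{O(y/\ell)}.\]
Now sum over $j$, noting that $\sum_{j\ge J}e^{-j/4}<5\ep_J$.
\end{proof}

\begin{lem}\label{LDP}
Suppose that $a_p=\bpsi(p)+o(1)$ uniformly for $z<p\le z'$, where $m\le\ell$ and $K\to\infty$. Put
\[Y(\X):=\ell\sum_{z<p\le z'}\frac{\re(a_p\X(p))}p-\beta J.\]
For fixed $x\in[-1,1]$ we have $\pr(Y>x)=\exp\big(-(G_J^*(x)+o(1))y/\ell\big)$. Here $G_J^*$ depends only on $J$ and $g$, and $G^*_J(x)\to C_ge^{x/\beta}$ uniformly on $[-1,1]$ as $J\to\infty$.
\end{lem}

\begin{proof}
The $\X(p)$ are independent, $\pr(\X(p)=0)\to0$, and $\mu_K$ becomes equidistributed on the circle. So the Siegel--Walfisz theorem gives, for each fixed real $s$,
\[\frac\ell y\log\ex\exp\Big(\frac{sy}\ell Y\Big)\longrightarrow G_J(s):=\int_{e^{-J}}^{e^J}\Psi(s/t)\,dt-\beta Js .\]
This limit is finite and differentiable on $\mathbb R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Y$ therefore satisfies the large deviation principle with speed $y/\ell$ and rate function $G_J^*(x):=\sup_s(sx-G_J(s))$.

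For $t\geq 0$ we have $\Psi(t)\ll t^2$ and $\beta t-\log g\le\Psi(t)\le\beta t$. Hence, as $J\to\infty$,
\[G_J(s)=s\int_{se^{-J}}^{se^J}\frac{\Psi(t)}{t^2}dt-\beta Js\longrightarrow s(A_g+\beta\log s),\]
locally uniformly for $s>0$. The function $sx-s(A_g+\beta\log s)$ has a strict maximum at $s=e^{(x-A_g)/\beta-1}$, with value $C_ge^{x/\beta}$. Since $G_J$ is convex, for large $J$ and $|x|\le2$ the supremum defining $G_J^*(x)$ is attained in a fixed compact subset of $(0,\infty)$. This gives the uniform convergence. It also shows that the convex function $G_J^*$ is continuous and increasing on $(-2,2)$, and the estimate for $\pr(Y>x)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Log}]
By Mertens' formula, $S_x(f,\alpha)=S_z(f,\alpha)+O(\log\ell)$ for $z\le x\le w$. In particular, $H(y)=H(z)+O(\log\ell)$. Call a pair $(f,\alpha)$ \emph{good} if $f$ is an admissible choice of values at the primes $p\le z$ and $|S_z(f,\alpha)|\ge H(z)-\ell^{1/2}$. For a good pair, Theorem \ref{Smooth} gives
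\[a_p:=\frac{S_z(f,p\alpha)}{S_z(f,\alpha)}=\bpsi(p)+o(1)\qquad(\ell<p\le w),\]
with $m\le \ell$ and $K\to\infty$. So Lemmas \ref{Band} and \ref{LDP} apply to these coefficients.

Let $f'$ be any admissible extension of $f$, and let $z\le x\le w$. Then $S_x(f',\alpha)=\sum_bf'(b)b^{-1}S_z(f,b\alpha)$, where $b$ runs over products of primes in $(z,x]$. The composite $b$ have $\sum1/b\ll(\log\ell/\ell)^2$, and $|S_z(f,b\alpha)|\le H(z)$ for all $b$. Therefore
\begin{equation}\label{linear}
|S_x(f',\alpha)|=|S_z(f,\alpha)|\Big(1+\sum_{z<p\le x}\frac{\re(a_pf'(p))}p+O(\ell^{-3/2})\Big).
\end{equation}

Take $x=y$. The maximum of the sum in \eqref{linear} over $f'$ is
\[\sum_{z<p\le y}\frac{h(\psi(p))+o(1)}p=\frac{\beta J+o(1)}\ell.\]
A pair attaining $H(z)$ is good, and so is the restriction of a pair attaining $H(y)$. Applying \eqref{linear} to each of them gives
\begin{equation}\label{growth}
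H(y)=H(z)\Big(1+\frac{\beta J+o(1)}\ell\Big).
\end{equation}

\emph{The upper bound.} By Rankin's trick, the terms $n>e^{\ell^2}$ contribute $O(1/\ell)$ to $S_w$. So, at a cost $O(1/\ell)$, we may restrict $\alpha$ to a fixed grid of $O(e^{2\ell^2})$ points. The number of good pairs with $\alpha$ in this grid is $\exp(O(e^{-J}y/\ell))$, with an implied constant independent of $J$.

Suppose that $M(\chi)>H(y)$, and that $\chi$ is not exceptional in Theorem \ref{Tail}. Then $|S_w(\chi,\alpha)|\ge H(y)-O(1/\ell)$ for some $\alpha$ in the grid, and the corresponding pair $(f,\alpha)$ is good. Since $|S_z(f,\alpha)|\le H(z)$ and $H(z)\to\infty$, \eqref{linear} and \eqref{growth} give
\[\ell\sum_{z<p\le w}\frac{\re(a_p\chi(p))}p\ge\beta J-o(1).\]
So either $\chi$ lies in the exceptional set of Lemma \ref{Band} for this pair, or $Y(\chi)>-6\ep_J$. Summing over the pairs, and using \eqref{TV} and Lemma \ref{LDP}, we get
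\[\Phi_Q(H(y))\le\exp\Big(-\big(G_J^*(-6\ep_J)+O(e^{-J})+o(1)\big)\frac y\ell\Big).\]

\emph{The lower bound.} Let $(f,\alpha)$ attain $H(z)$. We claim that $f(p)\ne0$ for $\ell<p\le z$. Otherwise, changing $f(p)$ to $\zeta\in\mu_g$ would turn $S_z(f,\alpha)$ into
\[\sum_{j\ge0}\frac{\zeta^j}{p^j}S_z(f,p^j\alpha)=S_z(f,\alpha)\Big(1+\frac{\zeta\bpsi(p)+o(1)}p\Big).\]
For a suitable $\zeta$ this has larger modulus, which is impossible. Consequently $\X$ agrees with $f$ at all $p\le z$ with probability at least
\[(2g)^{-\pi(z)}\prod_{p\le\ell}\frac1{2p}=\exp\big(O(e^{-J}y/\ell)\big).\]
This event is independent of $Y(\X)$.

Suppose that $\chi$ agrees with $f$ at all $p\le z$, that $Y(\chi)>6\ep_J$, and that $\chi$ is exceptional neither in Theorem \ref{Tail} nor in Lemma \ref{Band}. Then \eqref{linear} and \eqref{growth} give
\[M(\chi)\ge H(z)\Big(1+\frac{\beta J+\ep_J-o(1)}\ell\Big)>H(y).\]
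By the choice of $B$, the exceptional sets are negligible. So \eqref{TV} and Lemma \ref{LDP} yield
\[\Phi_Q(H(y))\ge\exp\Big(-\big(G_J^*(6\ep_J)+O(e^{-J})+o(1)\big)\frac y\ell\Big).\]
Since $G_J^*(\pm6\ep_J)\to C_g$ as $J\to\infty$, the proof is complete.
\end{proof}

\section{The structure of large sums: Proof of Theorem \ref{Structure}}\label{SecStr}

Apply Theorem \ref{Tail} with $B=C_g+2$. By Theorem \ref{Log}, its exceptional set contains only a proportion $o(1)$ of the characters with $M(\chi)>V$. Let $\chi$ be one of the others, and put $\alpha=N_\chi/q$. By \eqref{Polya} and Mertens' formula,
\[|S_y(\chi,\alpha)|=M(\chi)+O(\log\ell)\ge H(y)-O(\log\ell).\]
We may thus run the proof of Theorem \ref{Smooth} with $f=\chi$. It provides $\psi$, $b/r$, $u$ and $c$, and shows that $m$ and $K$ are $(\log V)^{1/2+o(1)}$.

The first relation in \eqref{tight} forces $|1-F(3)/3|\le1+o(1)$. It follows that $|\lambda(p^a)|\le2/3$ for all $p\ge3$ and $a\ge1$. Also $|\lambda(2^a)|\le\nu/2$ for $a\ge2$. The second relation in \eqref{tight} then gives $r\in\{m,2m\}$, which proves Part 1.

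All the quantities in \eqref{chain} now agree up to $O(\ell^{3/4})$. Hence
\[e^{-\Delta(c)}|\Sigma_c(u)|=D_K+O(V^{-1/11}).\]
Since $K^K=V^{o(1)}$, \eqref{near} holds, and in particular $u$ is finite. Proposition \ref{Extremal} gives $u\sim K/2$. As $|\alpha-b/r|=y^{-u}/r$, Part 2 follows.

The same proposition gives $e^{-\Delta(c)/2}|\Sigma_c(u)|\le D_K$. So $\Delta(c)\ll V^{-1/11}$ and $|\Sigma_c(u)|=D_K+O(V^{-1/11})$. Therefore
\[M(\chi)=\big(D_K+O(V^{-1/11})\big)\varpi_m\nu|\PP_y(\chi\bpsi)|.\]
Finally, $\tau(\psi)\bpsi(n)=i\sum_{a\bmod m}\psi(a)\sin(2\pi an/m)$, so Theorem \ref{Tail} gives
\[L(1,\chi\bpsi)=\PP_w(\chi\bpsi)+O(\sqrt m/\ell)=\PP_y(\chi\bpsi)+O(\log\ell).\]
This proves Part 3. \qed

\end{document}
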